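\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,slashed}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Err}{\mathfrak{E}}
\newcommand{\ts}{t_\star}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{Solitons with prescribed radiation in 3d via Kirchhoff's formula}
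\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadar constructed solutions of the 3d energy critical wave equation that converge to the ground state and have a prescribed, polynomially decaying radiation field. He showed that they are conormal, and polyhomogeneous when the data are. We give a short proof of both statements. The solution comes from one contraction in a weighted supremum norm, and the linear estimate behind it uses only Kirchhoff's formula and the spectral theorem. The proof also lowers the decay required of the data from $q>5$ to $q>2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The focusing quintic wave equation
\begin{equation}\label{eq:main}
\Box\phi:=(-\partial_t^2+\Delta)\phi=-\phi^5,\qquad (t,x)\in\R\times\R^3,
\end{equation}
has the static solution $W=(1+r^2/3)^{-1/2}$, where $r=|x|$. For $\phi=W+\psi$ it reads
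\begin{equation}\label{eq:psi}
\begin{gathered}
P\psi=\cN[\psi]:=(W+\psi)^5-W^5-V\psi,\\
P=\partial_t^2+L,\qquad L=-\Delta-V,\qquad V=5W^4.
\end{gathered}
\end{equation}
The operator $L$ has a negative eigenvalue, three zero modes and a zero resonance, so solutions of $P\psi=0$ need not stay bounded. In spite of this, the radiation can be prescribed freely.

\begin{theorem}[\cite{Kad24a}; rough form of Theorem~\ref{thm:main}]
Every sufficiently regular function on null infinity with fast enough polynomial decay is the radiation field of $\phi-W$, for some solution $\phi$ of \eqref{eq:main} in $t-r\gg1$ that converges to $W$. If the data have an asymptotic expansion, so does the solution.
\end{theorem}

The purpose of this paper is to give a simpler proof of this result.

\paragraph{Overview of the introduction.}
Section~\ref{sec:review} describes earlier work and what we take from it. Section~\ref{sec:statement} contains the precise statement, and Section~\ref{sec:ideas} explains the argument.

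\subsection{Review of previous works and motivation}\label{sec:review}

\subsubsection{Energy methods}
The proof in \cite{Kad24a} is modelled on the black hole construction of \cite{DHR13}. It restores coercivity of the energy on asymptotically null slices by means of conserved currents that detect the kernel of $L$. The energy is then commuted with vector fields and propagated through dyadic slabs. The unstable mode is handled by a topological argument, and a limit is extracted by compactness. The later multi-soliton constructions \cite{Kad24b,Kad26} also rest on coercivity and such currents. We know of no other proof of Theorem~\ref{thm:main}.

We use none of these steps. Instead we exploit that the linearisation around one soliton is static. Our argument therefore does not replace \cite{Kad24b,Kad26}, where the solitons move.

\subsubsection{Dispersive equations}
Several of our ingredients are known. Weighted supremum estimates based on the positivity of the 3d fundamental solution go back to John \cite{Joh79}. Taking the norm in time before the norm in space is the idea behind the reversed Strichartz estimates of Beceanu--Goldberg \cite{BG14}, which were applied to \eqref{eq:main} in \cite{Bec14}. Absorbing a polynomial loss in the linear estimate by a quickly decaying error is familiar from \cite{BW97,KST09,DK13}. The last two works also solve for the unstable mode by an explicit integral. The corrector $(\alpha(t+r)-\alpha(t))/r$ in Lemma~\ref{lem:glue}, matched to a free wave at the origin, appears in Pillai's radial construction \cite{Pil21}. Related corrections are used in \cite{Kad24a,Kad26}.

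For the expansions we solve model problems on the boundary faces in turn, as in \cite{KST09,Hin23,Kad24a}. At null infinity we integrate transport equations, as is usual (see e.g.\ \cite{HV20}).

\subsection{Main theorem}\label{sec:statement}

Let $u=t-r$, $v=t+r$, and let $\Omega$ stand for the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$.

\begin{theorem}\label{thm:main}
a) Let $N\ge5$ be an integer and $q>2$. Let $F\in C^\infty(\R_u\times S^2)$ satisfy
\begin{equation}\label{eq:data}
\sum_{j+|\beta|\le N}\int_{\R\times S^2}\big|\langle u\rangle^{q}(\langle u\rangle\partial_u)^j\Omega^\beta F\big|^2\,\frac{\dd u}{\langle u\rangle}\dd\omega\le1 .
\end{equation}
Then for some $\tau_1$, equation \eqref{eq:main} has a solution $\phi=W+\psi\in C^{N-3}$ in $\{u>\tau_1\}$ such that, for fixed $u$ and $\omega=x/r$,
\begin{equation}\label{eq:trace}
\lim_{r\to\infty}r\psi=F(u,\omega),\qquad \lim_{r\to\infty}r\partial_u\psi=\partial_uF(u,\omega).
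\end{equation}
For $|\beta|\le N-3$ it satisfies
\begin{equation}\label{eq:decay}
|\Gamma^\beta\psi|\lesssim\jr^{-1}\langle u\rangle^{-q},\qquad
\Gamma\in\begin{cases}\{r\partial_r,t\partial_t,\Omega\}&\text{in } r\le t/2,\\ \{u\partial_u,v\partial_v,\Omega\}&\text{in } r\ge t/2.\end{cases}
\end{equation}

b) Suppose also that $F$ is polyhomogeneous as $u\to\infty$. That is, $F\sim\sum u^{-z}\log^lu\,F_{z,l}(\omega)$ with $F_{z,l}\in C^\infty(S^2)$, and the expansion may be differentiated any number of times. Then $\psi$ in a) can be chosen polyhomogeneous on the blow-up $\tilde\cR$ of Section~\ref{sec:phgnotation}. In particular, for every $M$ and uniformly for bounded $x$,
\begin{equation}\label{eq:expansion}
\psi=\sum_{q\le z\le M,\ l\le l_z}t^{-z}\log^lt\ \psi_{z,l}(x)+o(t^{-M}),
\end{equation}
where the sum is finite and the $\psi_{z,l}$ are smooth.
\end{theorem}

\begin{remark}[Comparison]
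The main theorem of \cite{Kad24a} assumes $N>6$ and $q>5$, and has $\jr^{-1/2}$ in place of $\jr^{-1}$ in \eqref{eq:decay}. Its null coordinates differ from ours by a factor $2$. Part b) includes the precise version stated in Section~7 of that paper, with joint expansions at all boundary faces. Data with only a finite expansion are covered in Remark~\ref{rem:finite}.
\end{remark}

\begin{remark}[Uniqueness]
Here, as in \cite{Kad24a}, both parts assert existence. Conditions \eqref{eq:trace} and \eqref{eq:decay} are not expected to determine $\psi$, because of the exponentially converging solutions of \cite{DM08}.
\end{remark}

\subsection{Idea of the proof and outline}\label{sec:ideas}

\subsubsection{The linear estimate}
Away from its negative eigenvalue $L$ is nonnegative, and there
\[
\big\|\sin(t\sqrt L)/\sqrt L\big\|_{L^2\to L^2}\le t,
\]
whatever happens at zero energy. So $P$ can be inverted from $t=\infty$ at the cost of two powers of $t$, without reference to the kernel of $L$. We use this only for sources with bounded support in $x$. The tail of $V$ is a small perturbation of the free equation, for which decay in retarded time can be read off from Kirchhoff's formula. The same formula turns the $L^2$ bound into a pointwise one, and recovers all derivatives from the time derivatives. Since $\cN$ is at least quadratic, the loss is harmless when $2q>q+2$.

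\subsubsection{The resonance}
To reach the rate $u^{-q}$ we need an approximate solution with error $u^{-q-2}$. The free wave $h$ with radiation field $F$ misses this by one power, since $Vh\sim t^{-q-1}$ near $r=0$. We add an incoming wave $\alpha(t+r)/r$, which does not change the radiation field. With $\alpha'(t)=-h(t,0)$, the sum is $\alpha(t)/r+O(rt^{-q-2})$. Replacing $1/r$ by the resonance of $L$ gives the required approximation.

\subsubsection{Polyhomogeneity}
For b) we improve the approximation until its error decays faster than any power of $u$, and apply the same contraction. Each improvement treats the resonance by the formula just described.

\paragraph{Overview.}
Sections~\ref{sec:setup} and \ref{sec:spectral} fix notation and recall the spectrum of $L$. Section~\ref{sec:free} treats the free equation and Section~\ref{sec:linear} the operator $P$. Part a) is proved in Section~\ref{sec:nonlinear} and part b) in Section~\ref{sec:phg}.

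\section{Geometric set up and notation}\label{sec:setup}

Put $\jr=(1+r^2)^{1/2}$ and $\ts=t-\jr$. We work in $\cR=\{\ts>1\}$, where $\ts\le u\le\ts+1$. As $\jr$ is $1$-Lipschitz, $\ts$ does not decrease along future light cones:
\begin{equation}\label{eq:monotone}
\ts(t+|x-y|,y)\ge\ts(t,x).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Without an argument, $\chi$ means $\chi(r)$. Let
\[
T=\partial_t,\qquad S=t\partial_t+r\partial_r,\qquad X_i=\partial_i+\frac{x_i}{\jr}T,
\]
so that $T$ and $X_i$ are the coordinate vector fields of $(\ts,x)$. The symbol $\partial$ stands for $T$ or $\partial_i$.

\begin{definition}
$\cO^{p,s}_k$ is the Banach space of $f\in C^k(\cR)$ with
\[
\sum_{j+|\gamma|\le k}\sup_\cR\ \ts^{p+j}\jr^{s+|\gamma|}|T^jX^\gamma f|<\infty .
\]
We omit $k$ when this holds for all $k$. An exponent $p-$ means every exponent below $p$, and $\infty$ means every exponent.
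\end{definition}

Under multiplication the exponents add, and $W\in\cO^{0,1}$. We have
\[
\Omega_{ij}=x_iX_j-x_jX_i,\qquad S=(\ts+\jr^{-1})T+x\cdot X,\qquad \jr^2X_i=X_i+x_i\,x\cdot X+\sum_jx_j\Omega_{ji}.
\]
So the families $\{\ts T,\jr X_i\}$ and $\{\ts T,\partial_i,\Omega,S\}$ are combinations of each other with coefficients in $\cO^{0,0}$. Hence an equivalent norm on $\cO^{p,s}_k$ is
\begin{equation}\label{eq:norm}
\sum_{j+|\beta|\le k}\sup_\cR\ \ts^{p+j}\jr^{s}|\Gamma^\beta T^jf|,\qquad\Gamma\in\{\partial_i,\Omega,S\}.
\end{equation}
In $r\le t/2$ we have $t\sim\ts$ and $r\partial_r=S-tT$. In $r\ge t/2$ we have $v\partial_v=\frac v{2r}(S-uT)$ and $u\partial_u=S-v\partial_v$, and there $\{u\partial_u,v\partial_v,\Omega\}$ is a third equivalent family. So \eqref{eq:decay} follows from $\psi\in\cO^{q,1}_{N-3}$. Finally,
\begin{equation}\label{eq:Pstar}
P=\jr^{-2}T^2+2\jr^{-1}(x\cdot X)T+(\Delta\jr)T-X\cdot X-V
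\quad\text{maps }\cO^{p,s}\text{ to }\cO^{p,s+1}.
\end{equation}

\section{Spectral properties of $W$}\label{sec:spectral}

The following facts are classical. We normalise the resonance, a multiple of $\frac12W+r\partial_rW$, as
\[
Z=\frac{r^2-3}{(r^2+3)^{3/2}}=\frac1r+O(r^{-3}).
\]
We identify $\R^3\cup\{\infty\}$ with $S^3$ by $x\mapsto(2\sqrt3\,x,r^2-3)/(r^2+3)$.

\begin{lemma}\label{lem:spectral}
a) The self-adjoint operator $L$ on $L^2(\R^3)$ has a normalised eigenfunction $Y$ with eigenvalue $-\lambda^2$, $\lambda>0$, and $L\ge0$ on $Y^\perp$. Moreover $LZ=L\partial_iW=0$.

b) If $f$ is Schwartz and orthogonal to $Z$ and all $\partial_iW$, then $f=L(W\varphi)$ with $\varphi\in C^\infty(S^3)$.
\end{lemma}

\begin{proof}
The round metric is $\frac43W^4\dd x^2$, so the covariance of the conformal Laplacian gives
\[
L(W\varphi)=\tfrac43W^5(-\Delta_{S^3}-3)\varphi .
\]
The eigenvalues of $-\Delta_{S^3}$ are $0,3,8,\dots$. The first belongs to the constants. The second belongs to the four coordinate functions, which are multiples of $Z/W$ and $\partial_iW/W$. This gives the kernel elements. It also gives b), as $W^{-5}f$ is smooth on $S^3$.

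Furthermore $\langle Lf,f\rangle\ge-C\langle f,W^5\rangle^2$ on $C_c^\infty$, and hence on $H^1$. So the negative spectral subspace has dimension at most one. It is nontrivial, as one sees by cutting off $\varphi=1$ near $\infty$.
\end{proof}

\section{Scattering solutions of the free equation}\label{sec:free}

The solution of $-\Box\psi=f$ from $t=\infty$ is given by Kirchhoff's formula,
\[
Kf(t,x)=\int_t^\infty\frac{\sin((t'-t)\sqrt{-\Delta})}{\sqrt{-\Delta}}f(t')\dd t'=\int_{\R^3}\frac{f(t+|x-y|,y)}{4\pi|x-y|}\dd y .
\]
By \eqref{eq:monotone}, $K$ acts on functions defined on $\cR$.

\begin{lemma}[Inhomogeneous problem]\label{lem:K}
Let $p\ge0$ and $s>2$.

a) $K$ is bounded as a map $\cO^{p,s}_k\to\cO^{p,0}_k$, as a map $\cO^{p,4}_k\to\cO^{p,1}_k$, and as a map $\cO^{p+2,3}_k\to\cO^{p,2}_k$.

b) If $f,Tf\in\cO^{p,4}_k$, then $\partial_iKf\in\cO^{p,1}_k$.
\end{lemma}

\begin{proof}
$K$ commutes with $T,\partial_i,\Omega$, and $SK=K(S+2)$. Also $[\Gamma,\partial_i]$ is a constant combination of the $\partial_j$. By \eqref{eq:norm} we may therefore take $k=0$. By \eqref{eq:monotone} the weight $\ts^{-p}$ can be pulled out of the integral, so we may take $p=0$.

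The first two bounds in a) now follow from
\[
\int\frac{\langle y\rangle^{-s}}{|x-y|}\dd y\lesssim1,\qquad\int\Big(\frac1{|x-y|}+\frac1{|x-y|^2}\Big)\langle y\rangle^{-4}\dd y\lesssim\jr^{-1}.
\]
So does b), because $\partial_i$ of the integrand is bounded by $|x-y|^{-1}|Tf|+|x-y|^{-2}|f|$.

For the third bound, dominate $|f|$ by a multiple of the radial function $g=u^{-2}\jr^{-3}$. With $\sigma=t'-r'$,
\[
2rKg=\int_t^\infty\!\!\int_{|r-(t'-t)|}^{r+t'-t}r'g(t',r')\dd r'\dd t'\le\int_1^\infty\sigma^{-2}\int_{\max(v-\sigma,0)/2}^\infty\langle r'\rangle^{-2}\dd r'\dd\sigma\lesssim v^{-1},
\]
where we split the last integral at $\sigma=v/2$. For $r\le1$ use the first bound.
\end{proof}

For smooth $H(u,\omega)$ define a norm and a superposition of plane waves (cf.\ \cite{Fri80}) by
\[
\|H\|_{k,p}^2=\sum_{j+|\beta|\le k}\int_1^\infty\!\!\int_{S^2}|u^{p+j}\partial_u^j\Omega^\beta H|^2\dd\omega\frac{\dd u}u,\qquad
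E[H]=\frac1{4\pi}\int_{S^2}H(t-x\cdot\omega,\omega)\dd\omega .
\]
Then $E[H]$ is smooth and $\Box E[H]=0$.

\begin{lemma}[Homogeneous problem]\label{lem:E}
For $p>0$,
\begin{equation}\label{eq:E}
\|E[H]\|_{\cO^{p,0}_k}\lesssim\|H\|_{k+1,p},\qquad\|E[H]\|_{\cO^{p,1}_k}\lesssim\|H\|_{k+2,p+1}.
\end{equation}
If $\|F\|_{N,q}<\infty$, then $h=-2E[\partial_uF]$ satisfies
\[
h\in\cO^{q,1}_{N-3}\cap\cO^{q+1,0}_{N-3},\qquad\partial h\in\cO^{q+2,0}_{N-3},
\]
and $rh\to F$, $rTh\to\partial_uF$ as $r\to\infty$ with $u,\omega$ fixed.
\end{lemma}

\begin{proof}
Applying $T,\partial_i,\Omega,S$ to $E[H]$ amounts to applying $\partial_u,-\omega_i\partial_u,\Omega,u\partial_u$ to $H$. So it suffices to prove \eqref{eq:E} for $k=0$. Since $t-x\cdot\omega\ge u$, the Cauchy--Schwarz inequality gives
\[
|E[H]|\lesssim\int_u^\infty\|\partial_uH(\sigma)\|_{L^2(S^2)}\dd\sigma\lesssim u^{-p}\|H\|_{1,p}.
\]
This also gives the second bound for $r\le1$. Next, slicing the sphere into circles,
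\begin{equation}\label{eq:circles}
2rE[H](u+r,r\omega)=\int_u^{u+2r}H_r(\sigma)\dd\sigma,
\end{equation}
where $H_r(\sigma)$ is the mean of $H(\sigma,\cdot)$ over $\{\omega':r(1-\omega\cdot\omega')=\sigma-u\}$. As $|H_r(\sigma)|\lesssim\|H(\sigma)\|_{H^2(S^2)}$, the integral is $O(u^{-p}\|H\|_{2,p+1})$. This proves \eqref{eq:E}, and with it the bounds on $h$.

As $r\to\infty$ the circles shrink to $\omega$. By dominated convergence, \eqref{eq:circles} tends to $\int_u^\infty H(\sigma,\omega)\dd\sigma$. Take $H=-\partial_uF$ and $H=-\partial_u^2F$.
\end{proof}

\section{Linear theory}\label{sec:linear}

\subsection{A right inverse}

\begin{prop}\label{prop:G}
Let $p>2$. There is a linear operator $G$, independent of $p$, with the following properties. If $f\in\cO^{p+2,3}_0$ vanishes for $\ts\le2$, then
\begin{equation}\label{eq:G}
Gf=K(VGf+f),\qquad\|Gf\|_{\cO^{p,1}_0}\lesssim\|f\|_{\cO^{p+2,3}_0}.
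\end{equation}
In particular $PGf=f$ in distributions. If also $Tf\in\cO^{p+2,3}_0$, then $TGf=GTf$.
\end{prop}

\begin{proof}
Let $f$ have norm one, and extend it by zero to all of $\R\times\R^3$.

\emph{Step 1: the tail of the potential.} Write $V=V_0+V_1$ with $V_1=\chi(r/R)V$. Fix $R$ so large that $KV_1\le\frac12$, and set
\[
\psi_1=\sum_{n\ge0}(K\circ V_1)^nKf,\qquad\text{so that}\qquad\psi_1=K(V_1\psi_1+f).
\]
By \eqref{eq:monotone}, the $n$-th term is $O(2^{-n}\max(\ts,1)^{-p-2})$. Thus $g=V_0\psi_1$ is continuous, supported in $r\le2R$, and $O(\max(t,1)^{-p-2})$.

\emph{Step 2: the localised source.} Let $\Pi$ be the orthogonal projection onto $Y^\perp$. A solution of $P\psi_2=g$ is
\[
\psi_2(t)=\int_t^\infty\frac{\sin((t'-t)\sqrt L)}{\sqrt L}\Pi g(t')\dd t'-\frac Y{2\lambda}\int_\R e^{-\lambda|t-t'|}\langle g(t'),Y\rangle\dd t' .
\]
The spectral theorem, with $|\sin\xi|\le|\xi|$ and $|\cos\xi|\le1$, gives for $t\ge1$
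\[
\|\psi_2(t)\|_{L^2}\lesssim t^{-p},\qquad\|T\psi_2(t)\|_{L^2}\lesssim t^{-p-1}.
\]
Apply the free Duhamel formula to $-\Box\psi_2=V\psi_2+g$ between times $t$ and $t'$. The data at time $t'$ contribute $O((t')^{-p})$ in $L^2$. Letting $t'\to\infty$, we get $\psi_2=K(V\psi_2+g)$.

\emph{Step 3: the pointwise bound.} Put $\psi^*(t,y)=\int_t^\infty|T\psi_2(t',y)|\dd t'$, so that $\|\psi^*(t)\|_{L^2}\lesssim t^{-p}$. For almost every $y$, the function $\psi_2(\cdot,y)$ is continuous, and bounded by $\psi^*(t,y)$ on $[t,\infty)$. The map $x\mapsto V/|x-\cdot|$ is bounded and continuous into $L^2$. Hence $K(V\psi_2)$ is continuous, and
\[
|K(V\psi_2)(t,x)|\le\int\frac{V(y)\psi^*(t,y)}{|x-y|}\dd y\lesssim t^{-p}.
\]
Also $|Kg|\lesssim t^{-p-2}$. Therefore $Gf:=\psi_1+\psi_2\in\cO^{p,0}_0$.

Adding the integral equations for $\psi_1$ and $\psi_2$ gives the identity in \eqref{eq:G}. Since $VGf\in\cO_0^{p,4}$, Lemma~\ref{lem:K} a) gives the estimate. Every step is an absolutely convergent convolution in $t$, so $G$ commutes with $T$.
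\end{proof}

\subsection{The resonance}

\begin{lemma}\label{lem:glue}
Let $p>0$, and let $h\in C^\infty(\cR)$ satisfy $h\in\cO^{p+1,0}_k$ and $\partial h\in\cO^{p+2,0}_k$. Set
\begin{equation}\label{eq:J}
Jh=\alpha(t)Z+\chi\cdot\Big(h+\frac{\alpha(t+r)-\alpha(t)}r\Big),\qquad\alpha(t)=\int_t^\infty h(t',0)\dd t'.
\end{equation}
Then $Jh-\chi h\in t^{-p}\cO^{0,1}_k$ and $PJh+\chi\Box h\in\cO^{p+2,3}_k$.
\end{lemma}

\begin{proof}
We have $|\alpha^{(j)}(t)|\lesssim t^{-p-j}$ for $j\le k+2$. Hence $\alpha^{(j)}(t+\kappa r)\in t^{-p-j}\cO^{0,0}_k$ in $r\ge1$, for $j\le2$ and uniformly in $\kappa\in[0,1]$. This gives the first claim.

Let $\tilde h$ be the bracket in \eqref{eq:J}. Since $\alpha'(t)=-h(t,0)$, Taylor's formula gives
\begin{align*}
\tilde h&=\int_0^1\big[x\cdot(\nabla h)(t,\kappa x)+r(1-\kappa)\alpha''(t+\kappa r)\big]\dd\kappa,\\
\nabla\tilde h&=\nabla h+\frac xr\int_0^1\kappa\,\alpha''(t+\kappa r)\dd\kappa .
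\end{align*}
The substitution $x\mapsto\kappa x$ commutes with $T,\Omega,S$ and does not decrease $\ts$. By \eqref{eq:norm} it is uniformly bounded on $\cO^{p+2,0}_k$. So in $r\ge1$ we have $\tilde h\in\cO^{p+2,-1}_k$ and $\nabla\tilde h\in\cO^{p+2,0}_k$.

Now $LZ=0$, and $\alpha(t+r)/r$ is a free wave in $r>0$. Therefore
\[
PJh+\chi\Box h=\alpha''(t)\Big(Z-\frac\chi r\Big)-(\chi V+\Delta\chi)\tilde h-2\nabla\chi\cdot\nabla\tilde h ,
\]
and each term lies in $\cO^{p+2,3}_k$.
\end{proof}

\section{Nonlinear part}\label{sec:nonlinear}

Write $\Err[\psi]=P\psi-\cN[\psi]$ for the error in \eqref{eq:psi}. The next proposition serves both parts of the theorem.

\begin{prop}\label{prop:nonlinear}
Let $p\ge q>2$ and $2\le k\le\infty$. Let $\psi_a\in\cO^{q,1}_k$ with $\Err[\psi_a]\in\cO^{p+2,3}_k$, where $p=\infty$ is allowed. Then there are $\tau$ and $w\in\cO^{p,1}_k\cap\cO^{p-2,2}_k$ such that $\Err[\psi_a+w]=0$ in $\ts>2\tau$.
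\end{prop}

\begin{proof}
\emph{Step 1: existence.} For $\tau\ge2$ put
\[
e=\chi(\ts/\tau)\Err[\psi_a],\qquad n(w)=\chi(\ts/\tau)\big(\cN[\psi_a+w]-\cN[\psi_a]\big).
\]
We solve
\begin{equation}\label{eq:fixed}
w=G(n(w)-e)
\end{equation}
in a ball of $\cO^{q,1}_0$ whose radius is at least $2\sup_\tau\|Ge\|_{\cO^{q,1}_0}$. On this ball the derivative of the polynomial $n$ satisfies
\begin{equation}\label{eq:nprime}
|n'(w)|\lesssim\chi(\ts/\tau)\,\ts^{-q}\jr^{-4}\le\tau^{2-q}\,\ts^{-2}\jr^{-4}.
\end{equation}
By Proposition~\ref{prop:G}, we can fix $\tau$ so that $A_w=G\circ n'(w)$ has norm at most $\frac12$ on $\cO^{q,1}_0$. Then \eqref{eq:fixed} is a contraction, and its iterates $w_i$, with $w_0=0$, converge to a solution $w$. This step does not involve $p$ or $k$, so from now on we may take both finite.

\emph{Step 2: time derivatives.} We show by induction on $j\le k$ that $T^jw_i$ converges in $\cO_0^{q,1}$ and that $T^jw\in\cO^{p+j,1}_0$.

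Let $j=0$. If $w\in\cO^{p',1}_0$ with $p'\ge q$, then \eqref{eq:fixed} and \eqref{eq:nprime} give $w\in\cO_0^{\min(p,\,p'+q-2),1}$. As $q>2$, finitely many repetitions give $w\in\cO^{p,1}_0$.

Let $j\ge1$. Since $G$ commutes with $T$,
\[
T^jw_{i+1}=A_{w_i}T^jw_i+Gb_i,
\]
where $b_i$ is a polynomial in $w_i,\dots,T^{j-1}w_i$. By induction $b_i$ converges in $\cO^{q+2,3}_0$ to some $b$. Also $A_{w_i}\to A_w$, with norms at most $\frac12$. So $T^jw_i$ converges, and
\[
T^jw=A_wT^jw+Gb.
\]
Each monomial of $n(w)$ has five factors from $\{W,\psi_a,w\}$. One is $w$, and a second is $w$ or $\psi_a$. By the induction hypothesis $b+T^je\in\cO^{p+q+j,5}_0$, so $Gb\in\cO^{p+j,1}_0$. As $A_w$ gains $q-2$ powers of $\ts$, we conclude as for $j=0$.

\emph{Step 3: all derivatives.} By \eqref{eq:G},
\begin{equation}\label{eq:wK}
w=K\cM-Ke,\qquad\cM=Vw+n(w),
\end{equation}
and $Ke\in\cO^{p,2}_k$ by Lemma~\ref{lem:K}. We show by induction on $m$ that
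\[
T^jw\in\cO^{p+j,1}_m\quad\text{for } j+m\le k .
\]
The case $m=0$ is Step 2. Assume the claim for $m$, so that $T^j\cM\in\cO^{p+j,5}_m$ for $j+m\le k$, and let $j+m<k$.

By Lemma~\ref{lem:K} b), $\partial_iT^jw\in\cO^{p+j,1}_m$. Together with the bound on $T^{j+1}w$, this gives $T^jw\in\cO^{p+j,0}_{m+1}$. So one more derivative costs at most one power of $\jr$. In each monomial of $T^j\cM$ that derivative falls on a single factor, hence $T^j\cM\in\cO^{p+j,4}_{m+1}$. Now \eqref{eq:wK} and Lemma~\ref{lem:K} a) give $T^jw\in\cO^{p+j,1}_{m+1}$.

Thus $w\in\cO^{p,1}_k$. Finally $\cM-e\in\cO^{p,3}_k$, so $w\in\cO^{p-2,2}_k$ by Lemma~\ref{lem:K} a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} a)]
Let $k=N-3$, take $h$ from Lemma~\ref{lem:E}, and set $\psi_a=Jh$. By Lemma~\ref{lem:glue}, $\psi_a\in\cO^{q,1}_k$ and $P\psi_a\in\cO^{q+2,3}_k$. Also $\cN[\psi_a]\in\cO^{2q,5}_k\subset\cO^{q+2,3}_k$. Proposition~\ref{prop:nonlinear} with $p=q$ gives a solution $\psi=\psi_a+w\in\cO^{q,1}_k$ in $u>\tau_1:=2\tau+1$. This proves \eqref{eq:decay}.

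Moreover $\psi-\chi h\in\cO^{0,2}_k$, so $r\psi\to F$ and $rT\psi\to\partial_uF$. Since $\partial_u=T-\partial_v$ and $r\partial_v\psi=O(v^{-1})$, we obtain \eqref{eq:trace}.
\end{proof}

\section{Polyhomogeneity}\label{sec:phg}

\subsection{Notation}\label{sec:phgnotation}

As in \cite{Kad24a}, $\tilde\cR$ is the compactification of $\cR$ whose front face $\cF$, timelike infinity $I^+$ and null infinity $\scri$ have the defining functions
\[
\rho_\cF=\frac\jr t,\qquad\rho_+=\frac t{\ts\jr},\qquad\rho_\scri=\frac\ts t .
\]
Thus $\ts^{-1}=\rho_\cF\rho_+$ and $\jr^{-1}=\rho_+\rho_\scri$. Put $R_\cF=tT$, $R_+=S$ and $R_\scri=v\partial_v$. Near the respective faces, $\rho=\jr/t$, $t/(ru)$, $u/v$ are defining functions with $R_\bullet\rho=-\rho$. Below, $Q$ always denotes a nonzero polynomial with real roots.

\begin{definition}
A function $f\in\cO^{0,0}$ \emph{expands to order $m$} at the face $\bullet$ if $Q(R_\bullet)f\in\rho_\bullet^{m-}\cO^{0,0}$ near that face, for some $Q$. It \emph{expands} there if this holds for every $m$. We write $\cA$ for the space of functions that expand at both $\cF$ and $I^+$.
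\end{definition}

We use the standard description of polyhomogeneity in these terms \cite{Mel92,Maz91,Gri01}. It comes from integrating the ordinary differential equation $Q(R_\bullet)f=g$.
\begin{itemize}
\item A function expands to order $m$ if and only if, modulo $\rho^{m-}\cO^{0,0}$, it is a finite sum of terms $\rho^z\log^l\rho\cdot a$ with $0\le z<m$, $a\in\cO^{0,0}$ and $R_\bullet a=0$. Such functions form an algebra, closed under $\partial$ and $\Omega$.
\item If $f$ expands at two adjacent faces, it is jointly polyhomogeneous at their corner. The coefficients at one face are then polyhomogeneous at the other. Coefficients and remainders decay there at the rate of $f$, up to an arbitrarily small loss.
\item In particular, $f\in\cO^{0,0}$ is polyhomogeneous on $\tilde\cR$ if it expands at all three faces.
\end{itemize}
Directly from the definition, if $f\in\cA+\cO^{m,0}$ for every $m$, then $f\in\cA$.

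\subsection{Model problems}

Let $\cH^d$ consist of the finite sums of functions $r^d\log^lr\,b(\omega)$ with $b\in C^\infty(S^2)$. Then
\begin{equation}\label{eq:onto}
\Delta:\cH^{d+2}\to\cH^d\quad\text{is onto for every }d\in\R .
\end{equation}
Indeed, $\Delta$ acts on the coefficient of the top logarithm as $(d+2)(d+3)+\slashed\Delta$, where $\slashed\Delta$ is the Laplacian of $S^2$. This is invertible on the orthogonal complement of its kernel. If $b\neq0$ is in the kernel, then $d$ is an integer and
\[
\Delta(r^{d+2}\log^{l+1}r\,b)=(l+1)(2d+5)r^d\log^lr\,b+\text{lower powers of }\log r.
\]
So \eqref{eq:onto} follows by induction on $l$.

\begin{lemma}[Front face]\label{lem:inner}
Let $f\in C^\infty(\R^3)$ be polyhomogeneous at infinity and $O(r^{-2-\epsilon})$ for some $\epsilon>0$. Then $f=L\varphi+c\cdot\nabla W$, with $c\in\R^3$ and $\varphi$ smooth, bounded and polyhomogeneous.
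\end{lemma}

\begin{proof}
The functions $V=L(-1)$ and $x_iW^5=-\frac14L(x_iW)-\frac12\partial_iW$ have the required form. We have $\int VZ=4\pi$ and $\int x_iW^5\partial_jW=-\frac16\delta_{ij}\int W^6$, and the mixed pairings vanish by parity. Subtracting a combination of these functions, we may assume that $f$ is orthogonal to $Z$ and $\partial_iW$.

By \eqref{eq:onto} we can solve $L\varphi_1=f$ as a formal series at infinity, since $V$ lowers the degree by at least four. Borel's lemma gives a smooth polyhomogeneous $\varphi_1=O(r^{-\epsilon/2})$ such that $f-L\varphi_1$ is Schwartz. By Green's formula, this remainder is still orthogonal to $Z$ and $\partial_iW$. Now apply Lemma~\ref{lem:spectral} b).
\end{proof}

From here on we write $y=x/t$.

\begin{lemma}[Functions smooth across $y=0$]\label{lem:axis}
Suppose that $\partial^\gamma h\in\cO^{2+|\gamma|,0}$ for all $\gamma$. Suppose also that for every $m$ there is $Q$ with $\partial^\gamma Q(S)h\in\cO^{m+|\gamma|,0}$ for all $\gamma$. Then $Jh\in\cA$.
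\end{lemma}

\begin{proof}
By hypothesis $h$ expands at $I^+$. In the coordinates $(t,y)$ we have $S=t\partial_t$ and $\partial_y=t\partial_x$. So on $|y|\le\frac12$, integration in $t$ gives an expansion $h\sim\sum t^{-z}\log^lt\,a_{z,l}(y)$, with coefficients and remainders smooth in $y$. Taylor expansion at $y=0$ shows that $h$ expands at $\cF$.

It also follows that $\alpha$ is polyhomogeneous. In $r\ge1$, $(t+r)^{-1}$ is a smooth positive multiple of $t^{-1}=\rho_\cF\rho_+\rho_\scri$. So every term of \eqref{eq:J} is in $\cA$.
\end{proof}

\subsection{Improving the approximation}

\begin{lemma}\label{lem:improve}
Let $p>2$ and $f\in\cA\cap\cO^{p+2-,3}$. Then there is $w\in\cA\cap\cO^{p-,1}\cap\cO^{p-2,2}$ such that $Pw-f\in\cO^{p+3-,3}$.
\end{lemma}

\begin{proof}
Say that a function has \emph{order} $(\mu,\nu)$ if it lies in $\cA\cap\rho_\cF^{\mu-}\rho_+^{\nu-}\rho_\scri^3\cO^{0,0}$. Each $\partial$ raises $\nu$ by one. The function $f$ has order $(p+2,p+5)$, and we may discard errors of order $(p+3,p+6)$. Let $\eta=1-\chi(4\rho_\cF)$. This cutoff equals $1$ near $\cF$ and vanishes for $|y|\ge\frac12$.

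\emph{Step 1: the front face.} Expanding at $\cF$, we write $f$ as a finite sum of terms $\eta\,\theta(t)f_\theta(x)$ plus a function of order $(p+3,p+5)$. Here $\theta=t^{-z}\log^lt$ with $p+2\le z<p+3$, and $f_\theta$ is polyhomogeneous and $O(r^{z-p-5+\epsilon})$ for all $\epsilon>0$. As $z-p-5<-2$, Lemma~\ref{lem:inner} gives $f_\theta=L\varphi_\theta+c_\theta\cdot\nabla W$. Put $\Theta(t)=\int_t^\infty(t'-t)\theta(t')\dd t'$. Then
\[
P(\theta\varphi_\theta+\Theta\,c_\theta\cdot\nabla W)=\theta f_\theta+\theta''\varphi_\theta .
\]
The function $w_1=\eta\sum_\theta(\theta\varphi_\theta+\Theta\,c_\theta\cdot\nabla W)$ has order $(p,p+2)$. The terms $\eta\theta''\varphi_\theta$, and those in which $\eta$ is differentiated, have order $(p+4,p+4)$. Hence $f_1=f-Pw_1$ has order $(p+3,p+4)$.

\emph{Step 2: the corner.} Expanding at $I^+$, we find a finite sum
\[
a=\sum_{p+4\le z<p+6,\ l}t^{-z}\log^lt\,a_{z,l}(y)
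\]
such that $\eta(f_1-\chi a)$ may be discarded. Each $a_{z,l}$ is polyhomogeneous at $y=0$, with degrees at least $p+3-z$.

We solve $-\Box b=a$ formally at $y=0$. For a term $t^{-z}\log^lt\,a_0(y)$ with $a_0\in\cH^d$, use \eqref{eq:onto} to choose $b_0\in\cH^{d+2}$ with $-\Delta_yb_0=a_0$, and take $t^{2-z}\log^lt\,b_0(y)$. The error is $T^2$ of this function. It consists of terms with the same $z$, no higher power of $\log t$, and degree $d+2$. Iterating and applying Borel's lemma in $y$, we get a finite sum
\[
b=\sum t^{2-z}\log^lt\,b_{z,l}(y),
\]
where $b_{z,l}$ has degrees at least $p+5-z$, and the coefficients of $a+\Box b$ vanish to infinite order at $y=0$.

The function $w_2=\chi\eta b$ has order $(p+3,p+2)$, and
\begin{align*}
f_1-Pw_2&=f_2+\eta(f_1-\chi a)+Vw_2+[\Delta,\chi]\eta b,\\
f_2&:=(1-\eta)f_1+\chi\eta(a+\Box b)+\chi[\Box,\eta]b .
\end{align*}
The last three terms of the first line may be discarded, and $f_2$ has order $(\infty,p+4)$.

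\emph{Step 3: timelike infinity.} Let $h=Kf_2$. As $\partial^\gamma f_2$ has order $(\infty,p+4+|\gamma|)$, it lies in $\cO^{p+4+|\gamma|-s-,s}$ for $2<s\le3$. Lemma~\ref{lem:K} a), with $s$ close to $2$ and with $s=3$, gives
\[
\partial^\gamma h\in\cO^{p+2+|\gamma|-,0},\qquad h\in\cO^{p-1-,2}.
\]
The geometric mean of these bounds gives $h\in\cO^{p,1}$.

For every $m$ there is $Q$ such that
\[
Q(S+2)f_2\in\rho_+^{6m+15}\cO^{0,0}\cap\rho_\cF^\infty\rho_\scri^3\cO^{0,0}\subset\rho_\cF^\infty\rho_+^{m+5/2}\rho_\scri^{5/2}\cO^{0,0},
\]
where we took the geometric mean with weights $\frac16,\frac56$. Hence $\partial^\gamma Q(S)h=K\partial^\gamma Q(S+2)f_2\in\cO^{m+|\gamma|,0}$, and $Jh\in\cA$ by Lemma~\ref{lem:axis}.

Lemma~\ref{lem:glue}, with any exponent below $p+1$, gives $Jh-\chi h\in\cO^{p-,2}$ and $PJh-\chi f_2\in\cO^{p+3-,3}$. The term $(1-\chi)f_2$ may be discarded. So $w=w_1+w_2+Jh$ has the required properties.
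\end{proof}

\subsection{Null infinity}

The expansion at $\scri$ follows from the one at $I^+$.

\begin{lemma}\label{lem:scri}
If $\phi\in\cA\cap\cO^{0,1}$ solves \eqref{eq:main} in $u>\tau_1\ge2$, then it expands at $\scri$ in that region.
\end{lemma}

\begin{proof}
We work in $\rho=u/v\le\frac13$, with the commuting fields $U=u\partial_u$, $D=v\partial_v$ and $\Omega$. Note that $S=U+D$. The function $\Phi=r\phi\in\cO^{0,0}$ satisfies
\[
UD\Phi=\frac\rho{(1-\rho)^2}\big(\slashed\Delta\Phi+r^{-2}\Phi^5\big).
\]
Suppose that $\Phi$ expands at $\scri$ to order $m$, as it does for $m=0$. Then the right side expands to order $m+1$. So for some $Q_1$, the function $\Phi_1=DQ_1(D)\Phi$ satisfies
\begin{equation}\label{eq:transport}
U\Phi_1\in\rho^{m+1-}\cO^{0,0}.
\end{equation}

Let $\delta=1/(4m+4)$. Since $\phi$ expands at $I^+$ and $Sr=r$, there is $Q_2$ such that
\[
\Phi_2:=Q_2(S)\Phi_1\in v\,u^{-(m+2)/\delta}\cO^{0,0}.
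\]
For $u\ge v^\delta$ this gives $|\Phi_2|\lesssim v^{-m-1}$. For $u<v^\delta$, we integrate $U\Phi_2\in\rho^{m+1-}\cO^{0,0}$ at fixed $v$, starting from $u=v^\delta$. As $(1-\delta)(m+1)=m+\frac34$, we get $|\Phi_2|\lesssim v^{-m-1/2}$. The same applies to all derivatives, so $\Phi_2\in\rho^{m+1/2}\cO^{0,0}$.

Finally, $Q_2(S)-Q_2(D)$ is divisible by $U$. By \eqref{eq:transport}, $Q_2(D)\Phi_1\in\rho^{m+1/2}\cO^{0,0}$. Thus $\Phi$ expands to order $m+\frac12$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} b)]
By \eqref{eq:data}, the exponents of $F$ exceed $q$. So there is $p_0>q$ with $\|F\|_{k,p_0}<\infty$ for all $k$. Let $h=-2E[\partial_uF]$ and $\psi^0=Jh$. For a suitable $Q$, the function $Q(u\partial_u)\partial_uF$ decays at any given rate. By \eqref{eq:E} and Lemmas~\ref{lem:glue} and \ref{lem:axis},
\[
\psi^0\in\cA\cap\cO^{q,1},\qquad\Err[\psi^0]\in\cO^{p_0+2,3}.
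\]

Put $p_i=p_0+i\min(1,q-2)$. Suppose that $\psi^i\in\cA\cap\cO^{q,1}$ and $\Err[\psi^i]\in\cO^{p_i+2-,3}$. Take $w^i$ from Lemma~\ref{lem:improve} with $p=p_i$ and $f=-\Err[\psi^i]$, and set $\psi^{i+1}=\psi^i+w^i\in\cA\cap\cO^{q,1}$. The nonlinearity changes by an element of $\cO^{p_i+q-,5}$, so $\Err[\psi^{i+1}]\in\cO^{p_{i+1}+2-,3}$.

Choose $\sigma_i\to\infty$ so fast that $\chi(\ts/\sigma_i)w^i$ has norm at most $2^{-i}$ in $\cO^{p_i-3,2}_i$, and set
\[
\psi_a=\psi^0+\sum_{i\ge0}\chi(\ts/\sigma_i)w^i .
\]
Then $\psi_a-\psi^i\in\cO^{p_i-3,2}$ for every $i$. Hence $\psi_a\in\cA\cap\cO^{q,1}$ and $\psi_a-\chi h\in\cO^{0,2}$. By \eqref{eq:Pstar}, also $\Err[\psi_a]\in\cO^{\infty,3}$.

Proposition~\ref{prop:nonlinear} with $p=k=\infty$ gives a solution $\psi=\psi_a+w$ with $w\in\cO^{\infty,2}$. It satisfies \eqref{eq:trace} and \eqref{eq:decay} exactly as in a), and it lies in $\cA$. By Lemma~\ref{lem:scri}, applied to $W+\psi$, it also expands at $\scri$. So $\psi$ is polyhomogeneous. Since $\psi\in\cO^{q,1}$, its exponents at $\cF$, $I^+$ and $\scri$ are at least $q$, $q+1$ and $1$. The expansion at $\cF$ is \eqref{eq:expansion}.
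\end{proof}

\begin{remark}[Finite expansions]\label{rem:finite}
Let $F=F_1+F_2$, where $F_1$ is polyhomogeneous with exponents above $q$, and we only know that $\|F_2\|_{N,M}<\infty$ for some $M\ge q$. Let $\psi_a$ be the approximation just built for $F_1$, and let $h_2=-2E[\partial_uF_2]$. By Lemmas~\ref{lem:E} and \ref{lem:glue}, $Jh_2\in\cO^{M,1}_{N-3}$ and $\Err[\psi_a+Jh_2]\in\cO^{M+2,3}_{N-3}$. Proposition~\ref{prop:nonlinear} with $p=M$ gives a solution $\psi\in\psi_a+\cO^{M,1}_{N-3}$ with data $F$. So \eqref{eq:expansion} holds with remainder $O(t^{-M})$.
\end{remark}

\end{document}
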